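\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sfH}{\mathsf{H}}
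\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\CIc}{\mathcal{C}^\infty_{\mathrm c}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\Hsc}{H_{\mathrm{sc}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\tip}{\mathrm{tip}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\smallskip$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title{Sharp semiclassical propagation through cone points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
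We prove the endpoint estimate for the propagation of semiclassical regularity through a cone point, for systems whose leading singular terms need not be symmetric. This removes the $\eps$-loss from a theorem of Hintz and answers a question raised by him. We also show that a wave which reaches the cone point from a null set of directions continues only along geometric geodesics. As applications, we obtain the optimal high energy resolvent bound, in strips of arbitrary width, for any finite configuration of complex or matrix-valued inverse square potentials, and for a class of geometrically nontrapping conic manifolds whose cone points may be collinear.

The proofs use an escape function which is only Lipschitz at the radial sets, together with a weak radiation condition for the model problem on an exact cone.
\end{abstract}

\maketitle

\section{Introduction}

We study high frequency waves near a point where the metric is conic, or the coefficients have scaling-critical poles, or both. No symmetry or sign condition is imposed on the singular terms. Hintz \cite{Hintz} proved that semiclassical regularity propagates through such a point with a loss $h^{-D-\eps}$, where $D\geq0$ is explicit and $\eps>0$ is arbitrary. He left open whether the $\eps$ can be removed \cite[Appendix~A]{Hintz}. We show that it can.

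We first state an application to potential scattering. Throughout, $\Delta\geq0$ and $D_x=-i\pa_x$.

\begin{thm}[High energy estimates without loss]
\label{ThmI}
Let $n\geq2$, and let $\bx_1,\dots,\bx_J\in\R^n$ be distinct points. Let $V$ be a compactly supported potential with values in $\C^{d\times d}$ which is smooth away from these points. Assume that in polar coordinates $(x,y)\in[0,\infty)\times\Sph^{n-1}$ around $\bx_j$, the function $x^2V$ is smooth down to $x=0$, with boundary value $V_j(y)$. Put
\[
 A_j=\Delta_{\Sph^{n-1}}+\bigl(\tfrac{n-2}2\bigr)^2+V_j,
\]
and let $\cH_j$ be the finite-dimensional sum of the generalized eigenspaces of $A_j$ with eigenvalue in $(-\infty,0]$. Suppose that $A_j|_{\cH_j}$ has a square root $\nu_j$, and let $\cD\subset L^2$ be the associated domain \eqref{EqDomain}.

Then for every $C_0>0$ there is $\sigma_0$ so that $\Delta+V-\sigma^2\colon\cD\to L^2$ is invertible for $|\Re\sigma|>\sigma_0$, $0<\Im\sigma<C_0$. For $\chi\in\CIc(\R^n)$, the cutoff resolvent continues holomorphically to $|\Re\sigma|>\sigma_0$, $|\Im\sigma|<C_0$, and in this region
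\begin{equation}
\label{EqI}
 \|\chi(\Delta+V-\sigma^2)^{-1}\chi\|_{L^2\to L^2}\leq C|\sigma|^{-1}.
\end{equation}
In particular, this holds for $d=1$ and arbitrary constants $V_j\equiv\mathsf Z_j\in\C$.
\end{thm}

The bound \eqref{EqI} is optimal, as one sees from a localized plane wave. The square root exists unless $0$ is an eigenvalue of $A_j$ with a nontrivial Jordan block. If it does not exist, then the model problem at $\bx_j$ is not invertible for any dilation-invariant boundary condition at this weight (Proposition~\ref{PropModel}).

In \cite[Theorem~1.1]{Hintz}, the bound $C_\eps|\sigma|^{-1+\eps}$ is obtained for one pole with $\mathsf Z\notin(-\infty,-(\frac{n-2}2)^2]$. The case of several complex poles is proposed in \cite[\S5.2]{Hintz} as a problem, there with an $\eps$-loss. Duyckaerts \cite{Duy} proved the lossless bound for several \emph{real} poles with $\mathsf Z_j>-(\frac{n-2}2)^2$. For the Laplacian of a conic metric, lossless propagation is due to Melrose--Wunsch \cite{MW} and Melrose--Vasy--Wunsch \cite{MVW}, and in the semiclassical setting to Baskin--Marzuola \cite{BM} and Hintz \cite[\S5.1]{Hintz}. All of these lossless results use self-adjointness.

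The main result of this paper is Theorem~\ref{ThmP}. For the admissible operators of \cite{Hintz}, and under the same injectivity hypothesis on the normal operator, it gives propagation with loss $h^{-D}$. This exponent cannot be lowered in general. For systems, $D$ depends on a choice of fiber inner products, and if the infimum over these choices is not attained, then a logarithmic loss can occur. Appendix~\ref{SLoss} has examples of both phenomena.

Our second local result, Theorem~\ref{ThmD}, is a diffractive improvement for the case $D=0$. It replaces the nonfocusing condition of \cite{MW,MVW,Hintz} by the condition that the incoming directions form a null set, and it loses no power of $h$. It can therefore be iterated along a chain of cone points. This gives the global Theorem~\ref{ThmG}, of which Theorem~\ref{ThmI} is a special case.

\begin{rmk}[Conic Laplacians]
Baskin--Wunsch \cite{BW} proved the nontrapping resolvent bound on geometrically nontrapping conic manifolds, assuming that no three cone points are collinear and no two are conjugate; see also \cite{Gal,HW}. Corollary~\ref{CorLap} drops the first assumption and weakens the second. On the other hand, these authors obtain a logarithmic resonance-free region, whereas we only obtain strips of arbitrary width.
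\end{rmk}

\subsection{Sketch of the proof}

Let $x$ be the distance to the cone point, and put $r=x/h$. As in \cite{Hintz}, we use a commutator estimate for $1\ll r\lesssim h^{-1}$ and the normal operator $N(P)$ for $r\lesssim1$. The $\eps$-loss in \cite{Hintz} comes from the strict threshold inequalities at the two radial sets. To work at the thresholds, we use Agmon--H\"ormander norms \cite{AH}, as Wang \cite{Wang} does for radial sources and sinks. Three further ingredients are needed.

\begin{enumerate}
\item \textit{A monotone weight.} At the threshold, the commutator degenerates at the radial sets. The skew-adjoint terms then leave an error of size $|\eta|$, where $\eta$ is the tangential frequency, while the usual Morawetz term only controls $|\eta|^2$. We construct a weight which is essentially Lipschitz at $\eta=0$ and whose derivative along the flow controls $|\eta|$. With this weight, the operator obeys the same flux inequality as a symmetric one (Proposition~\ref{PropFlux}).
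\item \textit{A weak radiation condition.} The flux inequality has a compact error term, which we remove by contradiction in the manner of Burq \cite{Burq}. The limiting solution of $N(P)\hat u=0$ has vanishing incoming flux. We show that $\hat u$ is outgoing, and hence zero, even if this flux is only known to vanish outside a null set of directions (Proposition~\ref{PropRad}).
\item \textit{Geometric propagation.} Once $\hat u=0$, the compact error tends to zero, and the flux inequality can be localized near geometric geodesics. The idea that concentration on finitely many rays eliminates the bounded angular momenta goes back to Duyckaerts \cite{Duy}, who separates variables.
\end{enumerate}

\subsection{Outline of the paper}

In \S\ref{SCalc}, we recall the calculus that we use. The local results are proved in \S\ref{SP}, and the global ones in \S\ref{SApp}. References to \cite{Hintz} follow the numbering of the arXiv version of January 2021.

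\section{Review of the scattering calculus}
\label{SCalc}

Let $(Y,k_0)$ be a closed connected Riemannian manifold of dimension $n-1\geq1$. Equip $(0,\infty)_r\times Y$ with the metric $\hat g=\dd r^2+r^2k_0$. Functions take values in $\C^d$. For $R\geq1$, put
\[
 m_R(v)=R^{-1/2}\|v\|_{L^2(R\leq r\leq2R)},\qquad
 \|v\|_{\cB^*}=\sup_{R\geq1}m_R(v),\qquad
 \|v\|_{\cB}=\sum_{R=1,2,4,\dots}R\,m_R(v).
\]
Fix $\theta=\frac1{10}$. Then
\begin{equation}
\label{EqTail}
 |\la f,v\ra_{L^2(r\geq1)}|\leq\|f\|_\cB\|v\|_{\cB^*},\qquad
 \|r^{-\frac{1+\theta}2}v\|_{L^2(r\geq R)}\lesssim R^{-\frac\theta2}\|v\|_{\cB^*}.
\end{equation}

We write covectors as $\xi\,\dd r+r\eta\cdot\dd y$. For a smooth function $\sfm=\sfm(\xi)$, let $S^\sfm$ consist of the matrix-valued symbols supported in $\{r\geq2,\ \xi^2+|\eta|^2\leq5\}$ with
\[
 |(r\pa_r)^j\pa_{y,\xi,\eta}^\mu a|\leq C_{j\mu}\,r^{\sfm+\theta(j+|\mu|)}.
\]
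Let $\Psi^\sfm$ consist of their quantizations $\Op(a)$, plus operators with smooth, rapidly decaying kernels. We quantize so that kernels are supported where $r/r'$ is very close to $1$. This is the scattering calculus of type $(1-\theta,\theta)$ with variable decay order; see \cite{Mel94,Vasy} and \cite[\S2.2]{Hintz}. We use the following facts, in which constants depend on finitely many seminorms.

\begin{enumerate}
\item[(C1)] Elements of $\Psi^0$ are bounded on $L^2$, and hence on $\cB$ and $\cB^*$. Symbols respect products and adjoints up to errors of relative order $-1+2\theta$. Elliptic operators have microlocal parametrices.
\item[(C2)] If $P^0$ is a scalar scattering differential operator with real principal symbol $p$, and $a\in S^\sfm$, then $i[P^0,\Op(a)]-\Op(H_pa)\in\Psi^{\sfm-2+4\theta}$.
\item[(C3)] If $m$ is constant and $a\in S^m$ is positive semidefinite, then $\Re\la\Op(a)v,v\ra\geq-C\|r^{(m-1+2\theta)/2}v\|^2$. This is the sharp G\aa rding inequality for systems \cite[Theorem~18.6.14]{Hor}.
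\end{enumerate}

We denote the scattering wave front set by $\WF_{\rm sc}$. We write $v\in\Hsc^{\infty,\varrho}$ if $r^\varrho v$ and all its derivatives along $\pa_r$ and $r^{-1}\pa_y$ are square integrable near $r=\infty$. The space $\Hb^2$ is the $L^2$-based Sobolev space of order two defined with $r\pa_r$ and $\pa_y$.

Where $x=hr$ is comparable to $1$, the calculus is the semiclassical one. There we use the standard estimate \cite[Theorems~E.33 and E.47]{DZ}, which also holds for systems with scalar principal symbol. Suppose that $P_h$ has principal symbol $p-iW$ with $W\geq0$, and that every backward null-bicharacteristic of $p$ starting in $\WF_h(B)$ reaches the elliptic set of $E$. Then
\begin{equation}
\label{EqStd}
 \|Bu\|\lesssim\|Eu\|+h^{-1}\|\chi P_hu\|+h^N\|\chi u\|
\end{equation}
for all $N$. Here $B,E$ have order zero, and $\chi=1$ near their supports and near these trajectories.

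\section{Propagation estimates at cone points}
\label{SP}

We work on $X=[0,4x_0)_x\times Y$ with the metric $g=\dd x^2+x^2k(x)$, where $k(x)$ is a smooth family of metrics on $Y$ and $k(0)=k_0$. The number $x_0>0$ is small, depending only on $g$.

\subsection{Admissible operators and boundary conditions}
\label{SsAdm}

Following \cite[Definition~4.1]{Hintz}, we call $P_h$ \emph{admissible} if
\begin{equation}
\label{EqP}
 P_h=h^2\Delta_g-z+h^2x^{-2}(q_1xD_x+Q)+hx^{-1}q_0,\qquad |z-1|\leq Ch.
\end{equation}
Here $q_0,q_1\in\CI(X;\C^{d\times d})$, and $Q$ is a first order system of differential operators in $y$ with coefficients that are smooth on $X$. All coefficients may depend smoothly on $z$, and our estimates are uniform in $z$. Freezing the coefficients at $x=0$, $z=1$ and putting $r=x/h$ gives the indicial and normal operators
\[
 I(P)=\Delta_{\hat g}+r^{-2}(q_1rD_r+Q),\qquad N(P)=I(P)-1+r^{-1}q_0.
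\]

\begin{definition}[Thresholds]
\label{DefThr}
Put $\beta_\pm=\frac i2(q_1\pm q_0)|_{x=0,z=1}$. Two real numbers $\alpha_-\geq\alpha_+$ form a \emph{threshold pair} if there are smooth positive definite matrices $G_\pm(y)$ with
\begin{equation}
\label{EqThr}
 \beta_-^*G_-+G_-\beta_-\leq2\alpha_-G_-,\qquad
 \beta_+^*G_++G_+\beta_+\geq2\alpha_+G_+.
\end{equation}
The \emph{loss} of the pair is $D=\alpha_--\alpha_+$.
\end{definition}

Equality is permitted in \eqref{EqThr}. For $d=1$, the quantities of \cite{Hintz} are $r_{\rm in}=-\frac12+\sup\Re\beta_-$ and $r_{\rm out}=-\frac12+\inf\Re\beta_+$. The least loss is then $\max(r_{\rm in}-r_{\rm out},0)$, which is the number $D$ of \cite[Appendix~A]{Hintz}.

A number $s$ is an \emph{indicial root} if $I(P)e=0$ has a nonzero solution $e=r^s\sum_{k\leq k_1}(\log r)^ke_k(y)$. Let $\tilde\cE_l$ be the finite-dimensional span of all such solutions with $\Re s=l-\frac n2$.

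\begin{definition}[Boundary conditions]
A \emph{boundary condition} $(l,\cE)$ consists of $l\in\R$ and a dilation-invariant subspace $\cE\subset\tilde\cE_l$. Fix $\delta\in[0,\frac12)$ so that no indicial root has $0<|\Re s-l+\frac n2|\leq\delta$, taking $\delta>0$ if $\tilde\cE_l\neq0$. A function $v\in H^2_\loc$ \emph{satisfies the boundary condition} if near $r=0$ it is the sum of some $v_\cE\in\cE$ and an element of $r^{l+\delta}\Hb^2$. We put
\[
 \|v\|_\tip=|v_\cE|+\|v-v_\cE\|_{r^{l+\delta}\Hb^2(r\leq1)}.
\]
\end{definition}

By dilation invariance, the condition is the same in the variables $r$ and $x$. The case treated in \cite{Hintz} is $\tilde\cE_l=0$, $\delta=0$.

The transpose $P_h^t=\overline{P_h^*}$ is admissible. Its matrices $\beta_\pm$ are $-\beta_\mp^t$, so it has the threshold pair $(-\alpha_+,-\alpha_-)$, with the same loss. Its \emph{dual boundary condition} is $(2-l,\cE^\perp)$. Here $\cE^\perp$ is the annihilator of $\cE$ for the pairing $\int[I(P),\chi]e\cdot e'\,|\dd\hat g|$, which does not depend on the cutoff $\chi(r)$, equal to $1$ near $r=0$. We use two facts from elliptic b-theory \cite[Chapters~5--6]{APS}.

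\begin{enumerate}
\item[(B1)] $I(P)\colon r^{l+\delta}\Hb^2\to r^{l+\delta-2}L^2$ is an isomorphism on the infinite cone.
\item[(B2)] Green's formula for $P_h$ and $P_h^t$ has no contribution from $x=0$ for functions satisfying dual boundary conditions. Conversely, suppose that $v\in x^{2-l-\delta}L^2$ and that $\int P_hu\cdot v=0$ for all $u$ supported near $x=0$ which satisfy the boundary condition. Then $v$ satisfies the dual one.
\end{enumerate}

\begin{lemma}[Estimate at the tip]
\label{LemmaTip}
There is $c>0$ so that, uniformly in $h$ and for all $v(r,y)$ satisfying the boundary condition,
\[
 \|v\|_\tip\lesssim\|P_hv\|_{r^{l+\delta-2}L^2(r\leq2)}+|v_\cE|+\|v\|_{L^2(c\leq r\leq2)}.
\]
\end{lemma}
\begin{proof}
On $r\leq2$, the operator $r(P_h-I(P))$ is a second order operator in $r\pa_r,\pa_y$ with uniformly bounded coefficients. Since $\delta<1$, the norm of $P_hv_\cE$ is thus $\lesssim|v_\cE|$. Apply (B1) to $v-v_\cE$, cut off to a region $r\lesssim c$. The contribution of $P_h-I(P)$ is absorbed when $c$ is small. Interior elliptic estimates control the commutator with the cutoff and the rest of $\{r\leq1\}$.
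\end{proof}

Fix a threshold pair and a boundary condition. For a function $u$ on $X$, let
\[
 \hat u(r,y)=h^{\alpha_++\frac{n-1}2}u(hr,y),
\]
extended by zero for $hr\geq4x_0$. We define
\begin{equation}
\label{EqNorms}
 \|u\|_{\cX_h}=\|\hat u\|_\tip+\|r^{\alpha_+}\hat u\|_{\cB^*},\qquad
 \|f\|_{\cY_h}=h^{D+1}\bigl(\|\hat f\|_{r^{l+\delta-2}L^2(r\leq1)}+\|r^{\alpha_-}\hat f\|_\cB\bigr).
\end{equation}
Over $x\geq h$, these norms are equivalent to
\[
 \sup_{\rho\geq h}\rho^{\alpha_+-\frac12}\|u\|_{L^2(\rho\leq x\leq2\rho)}
 \quad\text{and}\quad
 \sum_{\rho=h,2h,4h,\dots}\rho^{\alpha_-+\frac12}\|f\|_{L^2(\rho\leq x\leq2\rho)}.
\]
In particular, away from $x=0$ both are uniformly equivalent to the $L^2$ norm.

\subsection{The Hamilton flow}
\label{SsFlow}

In $r\geq1$, we write $P_h=P_h^0+r^{-1}\Gamma$, where
\[
 P_h^0=\Delta_{g_h}-1,\qquad g_h=\dd r^2+r^2k(hr),\qquad
 \Gamma=q_1D_r+r^{-1}Q+q_0+r(1-z).
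\]
For $hr<4x_0$, these are uniformly bounded families of scattering operators. We take inner products with respect to $|\dd g_h|$, so $P^0_h$ is symmetric. Its principal symbol is $p=\xi^2+|\eta|^2-1$, with $|\eta|$ now computed using $k(x)$. Let $\Sigma=p^{-1}(0)$. Since $h\leq x$ and $|r(1-z)|\lesssim x$, the principal symbol $\gamma$ of $\Gamma$ satisfies
\begin{equation}
\label{EqGamma}
 \gamma=\mp2i\beta_\pm+O(x+|\eta|+|p|)\quad\text{for }\pm\xi\geq0,\ |p|\leq\tfrac12.
\end{equation}

The rescaled Hamilton vector field $\sfH=rH_p$ is
\[
 \sfH=2\xi(r\pa_r-\eta\pa_\eta)+(2|\eta|^2-x\pa_xk^{ij}\eta_i\eta_j)\pa_\xi+2k^{ij}\eta_i\pa_{y^j}-\pa_{y^m}k^{ij}\eta_i\eta_j\pa_{\eta_m}.
\]
Hence, for a function $\kappa=2+O(x)$,
\begin{equation}
\label{EqFlow}
 \sfH r=2\xi r,\qquad \sfH x=2\xi x,\qquad \sfH\xi=\kappa|\eta|^2,\qquad \sfH|\eta|^2=-2\kappa\xi|\eta|^2.
\end{equation}
We take $x_0$ so small that $1\leq\kappa\leq3$ and $\frac12k_0\leq k(x)\leq2k_0$. Then
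\begin{equation}
\label{EqConvex}
 \sfH(\xi x)\geq(\xi^2+|\eta|^2)x\geq\tfrac12x\quad\text{for }|p|\leq\tfrac12.
\end{equation}

Bicharacteristics are the integral curves of $x^{-1}\sfH$ in $\Sigma$. By \eqref{EqFlow}, the angular momentum $\ell=x|\eta|$ satisfies $|\dot\ell|\leq C\ell$ along them. Thus the only ones which reach $x=0$ are the incoming and outgoing rays
\[
 \gamma_{\pm,y}=\{(x,y,\xi,\eta)\colon 0<x<4x_0,\ \xi=\pm1,\ \eta=0\},\qquad y\in Y.
\]
The radial sets at $r=\infty$ are $\cR_\pm=\{\xi=\pm1,\ \eta=0\}$.

Let $\sfH_0$ be the vector field $\sfH$ of the exact cone, so $\sfH=\sfH_0+O(x)$. Let $\vartheta\in[0,\pi]$ be the angle between $(\xi,|\eta|_{k_0})$ and $(-1,0)$. Along the flow of $\sfH_0$, the point $y$ traverses a geodesic of $(Y,k_0)$ with arc length parameter $\vartheta$; cf.\ \cite{MZ}. The endpoints of this geodesic are
\[
 \Upsilon_-=\exp_y\bigl(-\vartheta\,\eta^\sharp/|\eta|_{k_0}\bigr),\qquad
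 \Upsilon_+=\exp_y\bigl((\pi-\vartheta)\,\eta^\sharp/|\eta|_{k_0}\bigr).
\]
The map $\Upsilon_\pm$ is smooth off $\{\eta=0,\ \pm\xi\leq0\}$, equals $y$ on $\cR_\pm$, and satisfies $\sfH_0\Upsilon_\pm=0$. We call two points of $Y$ \emph{$\pi$-related} if they are joined by a geodesic of length $\pi$.

\subsection{A radiation condition for the normal operator}
\label{SsRad}

A function which is tempered at $r=\infty$ is \emph{outgoing} if its scattering wave front set lies in $\cR_+$, and \emph{incoming} if it lies in $\cR_-$.

\begin{definition}[Conditions on the normal operator]
\label{DefInj}
We say that $N(P)$ is \emph{injective} if $N(P)v=0$ has no nonzero outgoing solution satisfying the boundary condition. It is \emph{invertible} if in addition $N(P^t)$ is injective for the dual boundary condition.
\end{definition}

For $\tilde\cE_l=0$, this is \cite[Definition~4.6]{Hintz}. We recall two consequences of the radial point estimates of \cite{Mel94}. They follow from the proof of \cite[Lemma~4.8]{Hintz}, together with \cite[Remark~4.11]{Hintz} for systems, and do not require injectivity.

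\begin{enumerate}
\item[(S1)] \textit{Fredholm alternative.} Fix $l_0$ with $\tilde\cE_{l_0}=0$. Consider outgoing $v$ which lie in $r^{l_0}\Hb^2$ near $r=0$, and incoming $w$ which lie in $r^{2-l_0}\Hb^2$ there. The kernels $\cK$ of $N(P)$ and $\cK'$ of $N(P)^*$ on these classes are finite-dimensional. For $f,f'\in\CIc$ with $f\perp\cK'$ and $f'\perp\cK$, the equations $N(P)v=f$ and $N(P)^*w=f'$ are solvable in these classes, and $\la v,f'\ra=\la f,w\ra$.
\item[(S2)] \textit{Below-threshold regularity.} Let $\tilde N$ be a direct sum of copies of $N(P)^*$, plus a system in $r^{-2}\Diff^1(Y)$. Let $\varrho<-\frac12-\alpha_-$. If $w$ is incoming and $\tilde Nw\in\Hsc^{\infty,\varrho+1}$, then $w\in\Hsc^{\infty,\varrho}$.
\end{enumerate}

\begin{lemma}[Pointwise bounds for the adjoint]
\label{LemmaAdj}
If $w$ is incoming and $N(P)^*w=0$ for large $r$, then $|w|+|\pa_rw|\lesssim r^{\alpha_--\frac{n-1}2}$ for large $r$.
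\end{lemma}
\begin{proof}
Put $\varrho=-\alpha_--\frac34$. We first prove module regularity, as in \cite{HMV}: all $y$-derivatives of $w$ lie in $\Hsc^{\infty,\varrho}$. For $w$ itself, this is (S2). Suppose that it holds for derivatives of order less than $k$. Choose finitely many vector fields which span $TY$, and let $Z^\mu$ run through their $k$-fold products. Then
\[
 [Z^\mu,N(P)^*]\in r^{-2}\Diff^{k+1}(Y)+r^{-1}\Diff^{k-1}(Y)D_r+r^{-1}\Diff^{k-1}(Y).
\]
Each element of $\Diff^{k+1}(Y)$ lies in $\sum_\mu\Diff^1(Y)Z^\mu+\Diff^{k-1}(Y)$. Hence the incoming vector $(Z^\mu w)_\mu$ solves a system as in (S2), and the induction is complete.

By Sobolev embedding, $\tilde w=r^{(n-1)/2}w$ and all its derivatives in $(r,y)$ are $O(r^{\alpha_-+3/4})$. Moreover,
\begin{equation}
\label{EqODE}
 (D_r^2-1)\tilde w+r^{-1}(q_1^*D_r+q_0^*)\tilde w\in r^{-2}\Diff^2(Y)\tilde w.
\end{equation}
Put $w_\pm=(1\pm D_r)\tilde w$. The operator $D_r-1$ is elliptic at $\cR_-$. So \eqref{EqODE} shows that $w_+$ and its $y$-derivatives have one more order of decay than $\tilde w$, whence $w_+=O(r^{\alpha_--1/4})$. Inserting $2\tilde w=w_++w_-$ and $2D_r\tilde w=w_+-w_-$ into \eqref{EqODE} gives
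\[
 \pa_rw_-=(-i+r^{-1}\beta_-^*)w_-+O(r^{\alpha_--5/4}).
\]
By \eqref{EqThr}, we have $\|t^{\beta_-^*}\|=\|t^{\beta_-}\|\lesssim t^{\alpha_-}$ for $t\geq1$. Duhamel's formula gives $w_-=O(r^{\alpha_-})$.
\end{proof}

\begin{prop}[Weak radiation condition]
\label{PropRad}
Let $v$ be a solution of $N(P)v=0$ which is tempered at infinity. Let $K\subset Y$ be a closed set of measure zero. Assume:
\begin{enumerate}
\item $r^{\alpha_-}Bv\in\cB^*$ for some $B\in\Psi^0$ which is microlocally the identity near $\cR_-$;
\item for each $y\notin K$ there is $B_y\in\Psi^0$, elliptic at the point of $\cR_-$ over $y$, so that $R^{\alpha_-}m_R(B_yv)\to0$ as $R\to\infty$.
\end{enumerate}
Then $v$ is outgoing.
\end{prop}
\begin{proof}
Let $\chi(r)$ be a compactly supported cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $v_1=(1-\chi)v$ and $f=N(P)v_1\in\CIc$. We claim that
\begin{equation}
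\label{EqPair}
 \la v_1,N(P)^*w\ra=\la f,w\ra\quad\text{for all incoming $w$ with }N(P)^*w\in\CIc.
\end{equation}
For large $R$, the difference of the two sides is $\la v,w_R\ra$, where $w_R=[\chi(r/R),N(P)^*]w$. The function $w_R$ is supported in $R\leq r\leq2R$, and is $O(R^{-\infty})$ microlocally away from $\cR_-$. By Lemma~\ref{LemmaAdj}, $|w_R|\lesssim R^{\alpha_--(n+1)/2}$. Therefore
\[
 \|\phi w_R\|\lesssim R^{\alpha_--\frac12}\|\phi\|_{L^2(Y)},\qquad\phi\in\CI(Y).
\]
Fix $\phi\in\CIc(Y\setminus K)$. By ellipticity, there are finitely many points $y$ and operators $T_y\in\Psi^0$ with $\phi w_R=\sum_yB_y^*T_y(\phi w_R)+O(R^{-\infty})$. Thus $\la v,\phi w_R\ra\to0$ by (2). By (1),
\[
 \limsup_{R\to\infty}|\la v,(1-\phi)w_R\ra|=\limsup_{R\to\infty}|\la Bv,(1-\phi)w_R\ra|\leq C\|1-\phi\|_{L^2(Y)},
\]
with $C$ independent of $\phi$. Since $K$ is closed and null, the right hand side can be made arbitrarily small. This proves \eqref{EqPair}.

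In particular $f\perp\cK'$, so (S1) provides an outgoing $v_2$ with $N(P)v_2=f$. By \eqref{EqPair} and (S1), $v_1-v_2$ is orthogonal to every $f'\in\CIc$ with $f'\perp\cK$. As $\cK$ is finite-dimensional, $v_1-v_2\in\cK$. Hence $v_1$ is outgoing.
\end{proof}

\subsection{The flux inequality}
\label{SsFlux}

Let $\Omega=\{r\geq4,\ x\leq2x_0,\ |p|\leq\frac12\}$. Fix a smooth nondecreasing function $\chi_+(\xi)$ which is $0$ for $\xi\leq-\frac12$ and $1$ for $\xi\geq-\frac14$. Put
\[
 \sfs=(1-\chi_+)\alpha_-+\chi_+\alpha_+,\qquad G=(1-\chi_+)G_-+\chi_+G_+,\qquad
 \cL a=\sfH a+i(\gamma^*a-a\gamma).
\]
Thus $\alpha_+\leq\sfs\leq\alpha_-$ and $\sfs'\leq0$. For scalar $\varphi$, we have $\cL(\varphi a)=(\sfH\varphi)a+\varphi\cL a$.

\begin{lemma}[Monotone weight]
\label{LemmaWeight}
There is a Hermitian symbol $\sfw$ of order $2\sfs$ on $\Omega$ so that, uniformly in $h$,
\[
 C^{-1}r^{2\sfs}\leq\sfw\leq Cr^{2\sfs},\qquad\cL\sfw\leq Cr^{2\sfs}|p|.
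\]
\end{lemma}
\begin{proof}
Since $\sfs'\,\sfH\xi\leq0$ and $\log r\geq0$, we have $\cL(r^{2\sfs}G)\leq r^{2\sfs}(4\xi\sfs G+\cL G)$. By \eqref{EqGamma}, for $\pm\xi\geq0$ the last factor equals
\[
 \pm2(2\alpha_\pm G_\pm-\beta_\pm^*G_\pm-G_\pm\beta_\pm)+O(x+|\eta|+|p|).
\]
The first term is nonpositive by \eqref{EqThr}. Thus
\begin{equation}
\label{EqW1}
 \cL(r^{2\sfs}G)\leq Cr^{2\sfs}(x+|\eta|+|p|).
\end{equation}
Now put
\[
 \lambda=(|\eta|^2+r^{-2\theta})^{1/2},\qquad\Theta=\xi(3-\lambda).
\]
Since $r^{-\theta}\leq\lambda\leq2$ on $\Omega$, the function $\Theta$ obeys the estimates of $S^0$. By \eqref{EqFlow},
\begin{equation}
\label{EqW2}
 \sfH\Theta=(3-\lambda)\kappa|\eta|^2+\xi^2\,\frac{\kappa|\eta|^2+2\theta r^{-2\theta}}{\lambda}\geq|\eta|^2+2\theta\xi^2\lambda\geq c|\eta|.
\end{equation}
In the last step we used $\lambda\geq|\eta|$ and $\xi^2+|\eta|^2\geq\frac12$. By \eqref{EqConvex}, \eqref{EqW1} and \eqref{EqW2}, we may take
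\[
 \sfw=r^{2\sfs}e^{-M(\Theta+\xi x)}G
\]
with $M$ sufficiently large.
\end{proof}

Let $S=\Op(r^\sfs\psi_1)$, where $\psi_1\in S^0$ is a cutoff equal to $1$ on $\{r\geq3,\ \xi^2+|\eta|_{k_0}^2\leq4\}$. Given $u\in H^2_\loc(X^\circ)$, define on $r\geq1$ the functions
\[
 U=1_{x\leq3x_0}\bigl(|S\hat u|+r^{\alpha_+}|\hat u|\bigr),\qquad F=1_{x<4x_0}\,r^{\alpha_-}|P_h\hat u|.
\]
Note that $\|F\|_\cB\leq h^{-D-1}\|P_hu\|_{\cY_h}$. By (C1), if an operator in $\Psi^\sfs$ is microsupported near $\Omega$, then its value on $\hat u$ is bounded on each dyadic shell by the norm of $U$ on the neighboring shells.

\begin{prop}[Flux inequality]
\label{PropFlux}
Let $R_0\geq4$. Let $\varphi\geq0$, $b$, $e$ be real scalar symbols of order $0$ supported in $\{r\geq R_0,\ x\leq2x_0\}$, with $b,e$ supported in $\Omega$. Suppose that
\begin{equation}
\label{EqEscape}
 \sfH\varphi\leq-b^2+e^2+C(r^{-\theta}+|p|)\quad\text{on }\Omega.
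\end{equation}
Then
\begin{equation}
\label{EqFlux}
\begin{split}
 \|r^{-\frac12}\Op(r^\sfs b)\hat u\|^2\lesssim{}&\|r^{-\frac12}\Op(r^\sfs e)\hat u\|^2+\|F\|_\cB\|U\|_{\cB^*}+\|F\|_\cB^2\\
 &+\|r^{-\frac{1+\theta}2}U\|^2_{L^2(r\geq R_0/2)}.
\end{split}
\end{equation}
The constant depends only on $P_h$, on $C$, and on finitely many seminorms of $\varphi,b,e$. It is uniform in $h$ and $R_0$.
\end{prop}
\begin{proof}
We call a quantity an \emph{error} if it is bounded by the last term of \eqref{EqFlux}. If $T\in\Psi^{2\sfs-2+4\theta}$ is microsupported near $\Omega\cap\{r\geq R_0\}$, then $\la T\hat u,\hat u\ra$ is an error, because $5\theta\leq1$.

Let $\psi\in\CIc((-\frac12,\frac12);[0,1])$ equal $1$ near $0$. Put $a=\psi(p)\varphi\sfw\in S^{2\sfs}$ and $A=\frac12(\Op(a)+\Op(a)^*)$. By (C1) and (C2),
\begin{equation}
\label{EqComm}
 2\Im\la P_h\hat u,A\hat u\ra=\la i(P_h^*A-AP_h)\hat u,\hat u\ra=\Re\la\Op(r^{-1}\cL a)\hat u,\hat u\ra+\text{error}.
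\end{equation}
No regularization is needed, since for fixed $h$ the kernel of $A$ has compact support. As $r^{-\alpha_-}A\in\Psi^\sfs$, the left hand side is $O(\|F\|_\cB\|U\|_{\cB^*})$ by \eqref{EqTail}.

Let $\tilde\psi$ be a cutoff equal to $1$ on $\Omega\cap\{r\geq R_0\}$ and supported in a slightly larger set. We have $\sfH p=0$, $1-\psi(p)=O(|p|)$, and $|p|\leq r^{-\theta}+r^\theta p^2$. Therefore, Lemma~\ref{LemmaWeight} and \eqref{EqEscape} give, for suitable $c,C'>0$,
\[
 a_1:=r^{2\sfs-1}\bigl(-cb^2+C'e^2+C'\tilde\psi^2(r^{-\theta}+r^\theta p^2)\bigr)-r^{-1}\cL a\geq0.
\]
Here $a_1\in S^{2\sfs-1+\theta}$. Up to an error, $\la\Op(a_1)\hat u,\hat u\ra$ equals $\la\Op(r^{-2\sfs}a_1)S\hat u,S\hat u\ra$. So (C3) shows that its real part is nonnegative up to an error.

It remains to identify the terms. Those with $b^2$ and $e^2$ give the two squared norms in \eqref{EqFlux}, up to errors. The term with $r^{-\theta}$ is an error. The term with $p^2$ equals, up to an error,
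\[
 C'\|\Op(r^{\sfs-\frac{1-\theta}2}\tilde\psi)P_h\hat u\|^2\lesssim\|F\|_{L^2}^2\lesssim\|F\|_\cB^2.
\]
Together with \eqref{EqComm}, this proves \eqref{EqFlux}.
\end{proof}

We shall always cut off $\varphi$ using $\chi_\rho(x)=\chi_1(x/\rho)$ with $\rho\leq x_0$. Here $\chi_1$ is a nonincreasing cutoff which equals $1$ near $[0,1]$ and is supported in $[0,2)$. The term $\sfH\chi_\rho=2\xi x\chi_\rho'$ is positive only where $\xi<0$, and it is dominated by $e^2+C|p|$ as follows. Suppose that $E$ is a semiclassical operator of order $0$, compactly supported in $X^\circ$, which is elliptic on
\[
 \Sigma\cap\supp\varphi\cap\{\rho\leq x\leq2\rho,\ \xi\leq0\}.
\]
Take $e=e(x,y,\xi,\eta)$ to be a large constant near the part of this set where $\chi_\rho'\neq0$, with support in the elliptic set of $E$. Since $\sfs\leq\alpha_-$, the elliptic estimate gives, for all $N$,
\begin{equation}
\label{EqE}
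 \|r^{-\frac12}\Op(r^\sfs e)\hat u\|\lesssim h^{-D}\|Eu\|+h^N\|u\|_{\cX_h}.
\end{equation}

Our first use of Proposition~\ref{PropFlux} concerns limits as $h\to0$.

\begin{lemma}[Vanishing of limits]
\label{LemmaLim}
Suppose that $N(P)$ is injective. Let $h=h_j\to0$, and let $u_j$ satisfy the boundary condition. Assume that $\|\hat u_j\|_\tip+\|U_j\|_{\cB^*}$ is bounded, that $\|u_j\|_{\cX_h}$ is polynomially bounded in $h^{-1}$, and that $h^{-D-1}\|P_hu_j\|_{\cY_h}\to0$. Let $K\subset Y$ be a closed null set. Assume that for each $y_0\notin K$ there are $\rho\in(0,x_0]$ and a smooth function $\varphi(x,y,\xi,\eta)\geq0$ such that:
\begin{enumerate}
\item $\varphi(0,y_0,-1,0)>0$;
\item on $\{x\leq2\rho,\ |p|\leq\frac12\}$, we have $\sfH\varphi\leq0$, and $\varphi=0$ for $\xi\geq-\frac12$;
\item $h^{-D}\|Eu_j\|\to0$ for some $E$ which is elliptic on $\Sigma\cap\supp\varphi\cap\{\rho\leq x\leq2\rho\}$.
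\end{enumerate}
Then $\hat u_j\to0$ in $L^2_\loc(r>0)$, and $(\hat u_j)_\cE\to0$.
\end{lemma}
\begin{proof}
By elliptic regularity, $\hat u_j$ is bounded in $H^2_\loc(r>0)$. So every subsequence has a further subsequence along which $\hat u_j\to v$ in $L^2_\loc$ and $(\hat u_j)_\cE$ converges. The limit $v$ solves $N(P)v=0$ and satisfies the boundary condition, with $v_\cE=\lim(\hat u_j)_\cE$. It suffices to show that $v$ is outgoing. The bound on $U_j$ shows that $v$ is tempered and satisfies condition (1) of Proposition~\ref{PropRad}.

Fix $y_0\notin K$. Let $\omega$ be smooth, with $\omega=0$ on $[0,1]$, $\omega'>0$ on $(1,8)$, and $\omega=1$ on $[8,\infty)$. Consider $\varphi_R=\omega(r/R)\chi_\rho\varphi$. By (2),
\[
 \sfH\varphi_R\leq2\xi\tfrac rR\omega'(\tfrac rR)\chi_\rho\varphi+\omega(\tfrac rR)\varphi\,\sfH\chi_\rho,
\]
and the first term is nonpositive. If $hR$ is small, then \eqref{EqEscape} holds with $e$ as in \eqref{EqE} and with $b=\phi(r/R)b_0(y,\xi,\eta)$. Here $\phi\in\CIc((1,8))$ equals $1$ near $[2,4]$, and $b_0$ is a small multiple of a cutoff near $(y_0,-1,0)$. All seminorms are bounded uniformly in $R$.

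Apply \eqref{EqFlux} with $R_0=R$, and let $j\to\infty$. By \eqref{EqE} and our assumptions, only the last term survives. By \eqref{EqTail}, we obtain
\[
 R^{\alpha_-}m_{2R}(\Op(b_0)v)\lesssim R^{-\theta/2}
\]
for large $R$. This is condition (2) of Proposition~\ref{PropRad}.
\end{proof}

\subsection{The propagation estimate}
\label{SsMain}

\begin{thm}[Sharp propagation through the cone point]
\label{ThmP}
Let $P_h$ be admissible. Fix a threshold pair with loss $D$, and a boundary condition for which $N(P)$ is injective. Let $E$ be a semiclassical pseudodifferential operator of order $0$, compactly supported in $X^\circ$, which is elliptic on
\[
 \Sigma\cap\{\tfrac14x_0\leq x\leq\tfrac72x_0,\ \xi\leq0\}.
\]
Then for every $N$, all sufficiently small $h$, and all $u$ satisfying the boundary condition,
\begin{equation}
\label{EqMain}
 \|1_{x\leq3x_0}u\|_{\cX_h}\leq Ch^{-D}\bigl(h^{-1}\|P_hu\|_{\cY_h}+\|Eu\|_{L^2}\bigr)+Ch^N\|u\|_{\cX_h}.
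\end{equation}
\end{thm}

This is the endpoint of \cite[Theorem~4.10]{Hintz}. Other choices of $E$ and of the cutoff can be accommodated using \eqref{EqStd}. The backward estimate follows by applying the theorem to $P_h^t$.

\begin{rmk}[Necessity of injectivity]
Suppose that $P_h$ equals its normal operator and that $E$ is microsupported in $\xi<\frac12$. If $v\neq0$ is an outgoing solution satisfying the boundary condition, then $u=v(x/h,y)$ has $P_hu=0$ and $Eu=O(h^\infty)$. So \eqref{EqMain} fails for large $N$, whatever the value of $D$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{ThmP}]
Put $\cN=h^{-D-1}\|P_hu\|_{\cY_h}+h^{-D}\|Eu\|+h^N\|u\|_{\cX_h}$. We prove the stronger estimate
\begin{equation}
\label{EqGoal}
 \|\hat u\|_\tip+\|U\|_{\cB^*}\lesssim\cN.
\end{equation}

\pfstep{Step 1: the estimate with a compact error.} Let $\chi_0(r)$ be a cutoff which is $0$ for $r\leq4$ and $1$ for $r\geq5$. For $8\leq R\leq x_0/(4h)$, we use a multiplier of Morawetz type (cf.\ \cite{PV}),
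\[
 \varphi=\chi_0(r)\chi_{x_0}(x)\Bigl(3-\frac{\xi t}{1+t}\Bigr),\qquad t=\frac rR.
\]
Its seminorms are bounded uniformly in $R$. On $\Omega$, \eqref{EqFlow} gives
\[
 \sfH\Bigl(3-\frac{\xi t}{1+t}\Bigr)=-\frac{2\xi^2t}{(1+t)^2}-\frac{\kappa|\eta|^2t}{1+t}\leq-\frac{t}{2(1+t)^2}.
\]
The term containing $\sfH\chi_0$ is $O(r^{-\theta})$. Thus \eqref{EqEscape} holds with $e$ as in \eqref{EqE} and with $b=c\,\phi(r/R)\psi(p)$. Here $c>0$ is small, and $\phi\in\CIc((\frac34,3))$ equals $1$ near $[1,2]$.

Over $R\leq r\leq2R$, the symbol $b$ is elliptic near $\Sigma$, and $P_h$ is elliptic off $\Sigma$. Hence \eqref{EqFlux} implies
\begin{equation}
\label{EqShell}
 m_R(U)^2\lesssim\cN^2+\cN\|U\|_{\cB^*}+\|r^{-\frac{1+\theta}2}U\|_{L^2(r\geq1)}^2.
\end{equation}
For $R\leq8$, this estimate is trivial. It therefore controls $U$ in $x\leq\frac12x_0$.

Consider now a point of $\Sigma$ over a small neighborhood of $\{\frac12x_0\leq x\leq3x_0\}$. If $\xi\leq0$, it lies in the elliptic set of $E$. If $\xi>0$, then by \eqref{EqConvex} its backward trajectory moves inwards until it reaches $\xi=0$ or $x<\frac12x_0$. So \eqref{EqStd} bounds $u$ in this region by $C\|u\|_{L^2(x_0/4\leq x\leq x_0/2)}+C\cN$. Moreover, $\sfs>\alpha_+$ only in $\xi<0$, where $E$ or $P_h$ is elliptic. Hence $S\hat u$ obeys the corresponding bound. It follows that \eqref{EqShell} holds for all $R\geq1$.

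Take the supremum over $R$. By \eqref{EqTail}, the part of the last term coming from $r\geq R_1$ can be absorbed if $R_1$ is large. Adding Lemma~\ref{LemmaTip}, we find $R_2$ such that
\begin{equation}
\label{EqCompact}
 \|\hat u\|_\tip+\|U\|_{\cB^*}\lesssim\cN+|\hat u_\cE|+\|\hat u\|_{L^2(R_2^{-1}\leq r\leq R_2)}.
\end{equation}

\pfstep{Step 2: removal of the error.} Suppose that \eqref{EqGoal} fails. Then there are $h_j\to0$ and $u_j$ for which the left hand side equals $1$, while $\cN_j\to0$. Apply Lemma~\ref{LemmaLim} with $K=\emptyset$, $\rho=x_0$ and $\varphi=\chi_-(\xi)$. Here $\chi_-\geq0$ is nonincreasing, equals $1$ for $\xi\leq-\frac34$, and vanishes for $\xi\geq-\frac12$. We conclude that the right hand side of \eqref{EqCompact} tends to $0$, which is a contradiction.
\end{proof}

\subsection{Diffractive improvement}
\label{SsD}

Let $D=0$ and $h=h_j\to0$. Consider functions $u_j$ satisfying the boundary condition, with
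\begin{equation}
\label{EqSeq}
 \|u_j\|_{\cX_h}=O(1),\qquad\|P_hu_j\|_{\cY_h}=o(h).
\end{equation}
Define $\WF\subset T^*X^\circ$ by declaring that $\zeta\notin\WF$ if $\|Bu_j\|\to0$ for some $B$ which is elliptic at $\zeta$. This is a closed subset of $\Sigma$, and it is invariant under the flow by \eqref{EqStd}. Define the closed sets
\[
 K_\pm=\{y\in Y\colon\gamma_{\pm,y}\subset\WF\}.
\]

\begin{thm}[Geometric propagation]
\label{ThmD}
Suppose that $D=0$, that $N(P)$ is injective, and that \eqref{EqSeq} holds. If $K_-$ has measure zero, then every point of $K_+$ is $\pi$-related to a point of $K_-$.
\end{thm}
\begin{proof}
\pfstep{Step 1: trajectories which narrowly miss the tip.} Let $Z\subset Y\setminus K_-$ be compact. We claim that for small $\rho$,
\begin{equation}
\label{EqMiss}
 \WF\cap\{x\leq2\rho,\ \xi\leq0,\ \Upsilon_-\in Z\}=\emptyset.
\end{equation}
Let $\rho'>2\rho$, and follow a point of $\Sigma$ in the second set backwards. Then $\xi$ stays nonpositive, and by \eqref{EqConvex} the trajectory reaches $x=\rho'$ in time at most $\rho'$. Since $x^{-1}\sfH\Upsilon_-=O(1)$ and $|\dot\ell|\leq C\ell$, at this moment we have
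\[
 \operatorname{dist}(\Upsilon_-,Z)\leq C\rho',\qquad|\eta|\leq C\rho/\rho'.
\]
Fix $\rho'$ so that the closed $C\rho'$-neighborhood $Z'$ of $Z$ misses $K_-$. The compact set $\{x=\rho',\ y\in Z',\ \xi=-1,\ \eta=0\}$ is disjoint from $\WF$, and hence so is a neighborhood of it. For small $\rho$, all our trajectories enter this neighborhood. This proves \eqref{EqMiss}.

\pfstep{Step 2: monotone cutoffs.} Let $\varphi_0(y,\xi,\eta)\in[0,1]$ be smooth near $\{|p|\leq\frac12\}$, with $\sfH_0\varphi_0\leq0$. Then $\sfH\varphi_0\leq Cx$. We correct this by a multiple of $x$, similarly to \cite[\S4.6]{Hintz}. Let $\Phi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. Put
\[
 \varphi=\Phi(\varphi_0-2C\xi x).
\]
By \eqref{EqConvex}, $\sfH\varphi\leq0$ on $\{|p|\leq\frac12\}$. If $\rho$ is small, then over $x\leq2\rho$ we have $\supp\varphi\subset\{\varphi_0>0\}$, and $\varphi=1$ on $\{\varphi_0=1\}$.

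\pfstep{Step 3: the limit at the tip vanishes.} Given $y_0\notin K_-$, choose $\phi_-\in\CIc(Y\setminus K_-;[0,1])$ with $\phi_-(y_0)=1$. Apply Step 2 to $\varphi_0=\phi_-(\Upsilon_-)\chi_-(\xi)$, with $\chi_-$ as in the proof of Theorem~\ref{ThmP}. By \eqref{EqMiss}, the resulting $\varphi$ satisfies conditions (1)--(3) of Lemma~\ref{LemmaLim} for small $\rho$. Since $\sfs$ is constant, $\|U_j\|_{\cB^*}$ is bounded by \eqref{EqSeq}. The lemma, with $K=K_-$, gives $\hat u_j\to0$ in $L^2_\loc$. With \eqref{EqTail}, this implies
\begin{equation}
\label{EqErrZero}
 \|r^{-\frac{1+\theta}2}U_j\|_{L^2(r\geq1)}\to0.
\end{equation}

\pfstep{Step 4: propagation.} Suppose that $y_0$ is not $\pi$-related to any point of $K_-$. By compactness, there are $\phi_+\in\CI(Y;[0,1])$ and $\phi_-\in\CIc(Y\setminus K_-;[0,1])$ so that $\phi_+(y_0)=1$, and $\phi_-=1$ at all points which are $\pi$-related to a point of $\supp\phi_+$. Thus $\phi_+(\Upsilon_+)\leq\phi_-(\Upsilon_-)$ for $\eta\neq0$. The function
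\[
 \varphi_0=\chi_+(\xi)\phi_+(\Upsilon_+)+(1-\chi_+(\xi))\phi_-(\Upsilon_-)
\]
is smooth near $\{|p|\leq\frac12\}$. It satisfies
\[
 \sfH_0\varphi_0=2|\eta|_{k_0}^2\,\chi_+'(\xi)\bigl(\phi_+(\Upsilon_+)-\phi_-(\Upsilon_-)\bigr)\leq0,
\]
and $\varphi_0\leq\phi_-(\Upsilon_-)$ for $\xi\leq0$. Let $\varphi$ be given by Step 2, and let $\rho$ be small. Then
\[
 \sfH(\chi_0\chi_\rho\varphi)\leq2\xi x\chi_\rho'\varphi+Cr^{-\theta}.
\]
The first term is negative at some point $\zeta\in\gamma_{+,y_0}$. By \eqref{EqMiss}, the part of $\Sigma$ where it is positive has closure disjoint from $\WF$. Thus \eqref{EqEscape} holds with $b$ elliptic at $\zeta$ and with $e$ supported away from $\WF$. By \eqref{EqSeq} and \eqref{EqErrZero}, the right hand side of \eqref{EqFlux} tends to $0$. Hence $\zeta\notin\WF$, that is, $y_0\notin K_+$.
\end{proof}

\section{Applications}
\label{SApp}

\subsection{Global estimates with several cone points}

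Let $(X,g)$ now have finitely many boundary components $Y_j$, near each of which it has the form used in \S\ref{SP}. Assume that the complement of a compact set is isometric to a finite union of Euclidean ends $\{|\bx|>R_0\}\subset\R^n$. As in \cite{MW,BW}, a \emph{geometric geodesic} is a concatenation of geodesics which enters and leaves each cone point at $\pi$-related points of $Y_j$. We assume:
\begin{enumerate}
\item[(G1)] No geometric geodesic defined on a half-line stays in a compact set.
\item[(G2)] For each $j$, the set of $y\in Y_j$ for which the geodesic leaving $Y_j$ at $y$ reaches a cone point has measure zero.
\end{enumerate}
Consider
\[
 P(\sigma)=\Delta_g-\sigma^2+L+\sigma q.
\]
Here $L$ is a first order system and $q$ is a matrix function. Both are smooth in $X^\circ$ and vanish on the ends. Near $\pa X$, we require that $xq$ be smooth and that $x^2L$ be a smooth combination of $xD_x$, $D_y$ and $1$. For $\Re\sigma\gg1$ and $|\Im\sigma|<C_0$, put $h=1/\Re\sigma$ and $z=(h\sigma)^2$. Then $P_h=h^2P(\sigma)$ is admissible near each $Y_j$.

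Fix a boundary condition $(l_j,\cE_j)$ at each $Y_j$. Let $\cX$ consist of the functions which satisfy these conditions and lie in $H^2$ away from $\pa X$. Let $\cY$ consist of the functions which lie in $x^{l_j+\delta_j-2}L^2$ near $Y_j$ and in $L^2$ elsewhere. The norms of $\cX_h$ and $\cY_h$ are the sums of the local norms \eqref{EqNorms} and the $L^2$ norm away from $\pa X$.

\begin{thm}[Resolvent estimates]
\label{ThmG}
Assume {\rm(G1)} and {\rm(G2)}. Assume that at each $Y_j$ there is a threshold pair with $D=0$, and that $N(P)$ is invertible. Then for every $C_0$ there is $\sigma_0$ so that $P(\sigma)\colon\cX\to\cY$ is invertible for $\Re\sigma>\sigma_0$, $0<\Im\sigma<C_0$. If $\chi\in\CIc(X)$ equals $1$ near $\pa X$, then $\chi P(\sigma)^{-1}\chi$ continues holomorphically to $\Re\sigma>\sigma_0$, $|\Im\sigma|<C_0$, and
\[
 \|\chi P(\sigma)^{-1}\chi\|_{\cY_h\to\cX_h}\leq C|\sigma|^{-1}.
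\]
If $\alpha_\pm=0$ and $l_j=1$ at each $Y_j$, then the same bound holds from $L^2$ to $L^2$.
\end{thm}
\begin{proof}
\pfstep{Step 1: complex absorption.} Let $W\in\CI(X;[0,1])$ be supported in $|\bx|\geq R_0+5$ and equal to $1$ for $|\bx|\geq R_0+6$. Put $\cP_h=P_h-izW$. We claim that for small $h$,
\begin{equation}
\label{EqCAP}
 \|u\|_{\cX_h}\leq Ch^{-1}\|\cP_hu\|_{\cY_h},\qquad u\in\cX.
\end{equation}
Otherwise there are $h\to0$ and $u_i$ with $\|u_i\|_{\cX_h}=1$ and $\|\cP_hu_i\|_{\cY_h}=o(h)$. Define $\WF$ as in \S\ref{SsD}. By ellipticity, $u_i\to0$ in $L^2(|\bx|\geq R_0+7)$, and $\WF\subset\Sigma$ lies over the compact set $\{W=0\}$. By \eqref{EqStd}, the backward trajectory of a point of $\WF$ stays in $\WF$. By (G1), it therefore reaches a cone point in finite time.

Applying this to incoming rays and using (G2), we see that the set $K_-$ is null at each $Y_j$. By Theorem~\ref{ThmD}, a backward trajectory in $\WF$ which reaches a cone point has a geometric continuation in $\WF$. The lengths of geodesics joining cone points have a positive lower bound. So if $\WF\neq\emptyset$, iteration yields a geometric geodesic on a half-line which stays in $\{W=0\}$. This contradicts (G1).

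Thus $\WF=\emptyset$, and $u_i\to0$ in $L^2$ away from $\pa X$. Theorem~\ref{ThmP} then gives $\|u_i\|_{\cX_h}\to0$, a contradiction. This proves \eqref{EqCAP}.

By \eqref{EqCAP} and elliptic regularity, $\cP_h\colon\cX\to\cY$ is injective with closed range. The transpose $\cP_h^t=P_h^t-izW$ satisfies the same hypotheses. By (B2), an element of the annihilator of the range lies in the kernel of $\cP_h^t$ and satisfies the dual boundary conditions, so it vanishes. Therefore $\cG=\cP_h^{-1}$ exists, and $\|\cG\|_{\cY_h\to\cX_h}\lesssim h^{-1}$.

\pfstep{Step 2: gluing.} We follow \cite{DV}. Let $\cG_0=(h^2\Delta-z)^{-1}$ be the outgoing free resolvent on each end, continued in $\sigma$. Between compactly supported cutoffs, it is $O(h^{-1})$ from $L^2$ to $H^2_h$, and it propagates semiclassical wave front sets only forwards. Choose cutoffs $\rho_k$, $k=1,2$, which equal $1$ off $\{|\bx|>R_0+2k-1\}$ and vanish for $|\bx|\geq R_0+2k$. Let $X'=X\setminus\{|\bx|>R_0+2\}$. For $f$ supported in $X'$, put
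\[
 \tilde\cG f=\rho_2\cG f-(1-\rho_1)\cG_0[P_h,\rho_2]\cG f.
\]
Then $\tilde\cG=O(h^{-1})$ after multiplication by any compactly supported cutoff, and
\[
 P_h\tilde\cG f=f+Tf,\qquad T=[P_h,\rho_1]\cG_0[P_h,\rho_2]\cG.
\]
Consider a point of $\Sigma$ over $\supp\dd\rho_2$ at which $|\bx|$ is nonincreasing along the flow. Its backward ray enters $\{W>0\}$ without meeting $X'$, so $\cG f$ is $O(h^\infty)$ there. The forward rays from all other points over $\supp\dd\rho_2$ miss $\supp\dd\rho_1$. Hence $T=O(h^\infty)$. Since $Tf$ is supported in $X'$, the operator $\tilde\cG(I+T)^{-1}$ is a right inverse of $P_h$ on functions supported in $X'$. A general $f$ is reduced to this case by subtracting $P_h(1-\rho_1)\cG_0(1_{X\setminus X'}f)$.

After multiplication by $h^2$, this construction involves only $P(\sigma)$, $(P(\sigma)-i\sigma^2W)^{-1}$ and the free resolvent. It therefore gives a right inverse of $P(\sigma)$ on compactly supported functions which is holomorphic in $\sigma$ and obeys the stated bound. For $\Im\sigma>0$, it maps $\cY$ to $\cX$. The same argument shows that $P(\sigma)^t$ is surjective, so $P(\sigma)$ is injective by (B2).

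Finally, if $\alpha_\pm=0$ and $l_j=1$, then \eqref{EqNorms} gives $\|u\|_{L^2}\lesssim\|u\|_{\cX_h}$ and $\|f\|_{\cY_h}\lesssim\|f\|_{L^2}$.
\end{proof}

\subsection{Inverse square potentials}

Consider on any cone the operator $N(P)=\Delta_{\hat g}-1+r^{-2}V_\pa(y)$, with $V_\pa\in\CI(Y;\C^{d\times d})$. Here $\beta_\pm=0$, so we may take $\alpha_\pm=0$. Put $A=\Delta_{k_0}+(\frac{n-2}2)^2+V_\pa$. The spectrum of $A$ is discrete and lies in a horizontal half-strip, so only finitely many eigenvalues lie in $(-\infty,0]$. Let $\cH$ be the sum of their generalized eigenspaces.

In terms of $\tilde v=r^{(n-2)/2}v$ and $t=\log r$, the equation $N(P)v=0$ reads
\begin{equation}
\label{EqBessel}
 \pa_t^2\tilde v+r^2\tilde v=A\tilde v.
\end{equation}
The space $\tilde\cE_1$ corresponds to the $\cH$-valued solutions of $\pa_t^2\tilde e=A\tilde e$. For a square root $\nu$ of $A|_\cH$, put
\[
 \cE_\nu=\{r^{-\frac{n-2}2}r^\nu\phi\colon\phi\in\cH\}.
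\]
These boundary conditions are the analogues for systems of the homogeneous realizations of the Bessel operator in \cite{BDG}.

\begin{prop}[Invertibility of the model]
\label{PropModel}
The operator $N(P)$ is invertible for the boundary condition $(1,\cE)$ if and only if $\cE=\cE_\nu$ for a square root $\nu$ of $A|_\cH$.
\end{prop}
\begin{proof}
Let $v$ be an outgoing solution satisfying $(1,\cE_\nu)$. Let $\Pi$ be the Riesz projection of $A$ onto $\cH$, or onto the generalized eigenspace of an eigenvalue outside $(-\infty,0]$. In the second case, let $\nu$ denote the principal square root of $A$ on that space. Then $\Pi\tilde v$ solves the finite-dimensional system \eqref{EqBessel}, which has a regular singular point at $r=0$.

The solutions which obey the boundary condition form a space of dimension $\operatorname{rank}\Pi$. Indeed, in the first case such a solution is determined by its component in $\cE_\nu$, and in the second case they are the solutions which decay at $r=0$. They are therefore the functions $J_\nu(r)\phi$, where the Bessel function of $\nu$ is defined by the holomorphic functional calculus. Hankel's asymptotics hold locally uniformly in the order, so
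\[
 J_\nu(r)\phi=(2\pi r)^{-1/2}\bigl(e^{ir}e^{-\frac{i\pi}2(\nu+\frac12)}+e^{-ir}e^{\frac{i\pi}2(\nu+\frac12)}+O(r^{-1})\bigr)\phi.
\]
Since $v$ is outgoing, the coefficient of $e^{-ir}$ vanishes. Thus $\phi=0$.

It follows that $\tilde v(r)$ is orthogonal to all generalized eigenvectors of $A^*$. These span a dense subspace by Keldysh's theorem \cite[Theorem~V.10.1]{GK}, because $A^*$ is a bounded perturbation of a self-adjoint operator with resolvent in a Schatten class. Hence $v=0$. The boundary pairing is the Wronskian $\int_Y(\pa_t\tilde e\cdot\tilde e'-\tilde e\cdot\pa_t\tilde e')$ up to sign, so $\cE_\nu^\perp=\cE_{\nu^t}$. The same argument thus applies to $N(P^t)$.

Conversely, suppose that $N(P)$ is invertible for $(1,\cE)$. The space $\cE$ is invariant under $\pa_t$, and hence under $A=\pa_t^2$. Suppose that it contains $\tilde e$ with $\tilde e|_{t=0}=0$ and $\pa_t\tilde e|_{t=0}=\phi\neq0$. After applying a polynomial in $A$, we may assume that $A\phi=\mu\phi$. Then $\tilde e$ and $\pa_t\tilde e$ span all indicial solutions with values in $\C\phi$. So the outgoing solution $\tilde v=H^{(1)}_{\sqrt\mu}(r)\phi$ satisfies the boundary condition, a contradiction.

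Thus evaluation at $t=0$ is injective on $\cE$, and likewise on $\cE^\perp$. Since $\dim\cE+\dim\cE^\perp=2\dim\cH$, it identifies $\cE$ with $\cH$. Under this identification, $\pa_t$ becomes a square root $\nu$ of $A|_\cH$, and $\cE=\cE_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmI}]
Let $X$ be $\R^n$ blown up at the points $\bx_j$, and impose the boundary conditions $(1,\cE_{\nu_j})$. The domain in the theorem is
\begin{equation}
\label{EqDomain}
 \cD=\{u\in\cX\colon(\Delta+V)u\in L^2\}.
\end{equation}
Geometric geodesics are straight lines, so (G1) holds. The sets in (G2) are finite. For $\Re\sigma>0$, the result now follows from Theorem~\ref{ThmG} and Proposition~\ref{PropModel}. For $\Re\sigma<0$, take complex conjugates; this replaces $V,\nu_j$ by $\bar V,\bar\nu_j$. Finally, if $V_j$ is a scalar constant, then $A_j$ is diagonalizable and a square root exists.
\end{proof}

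\subsection{Conic Laplacians and the Dirac--Coulomb equation}

\begin{cor}[Conic Laplacians]
\label{CorLap}
If $(X,g)$ satisfies {\rm(G1)} and {\rm(G2)}, then the cutoff resolvent of the Friedrichs Laplacian is holomorphic and $O(|\sigma|^{-1})$ on $L^2$ for $|\Im\sigma|<C_0$, $|\Re\sigma|>\sigma_0(C_0)$, for every $C_0$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{ThmG} and Proposition~\ref{PropModel} with $V_\pa=0$. For $n\geq3$ we have $\cH=0$. For $n=2$, the space $\cH$ consists of the constants, and $\nu=0$. In both cases $\cX$ lies in the form domain, so $P(\sigma)^{-1}$ is the resolvent of the Friedrichs extension.
\end{proof}

The sets in (G2) are countable if no two cone points are conjugate, and in particular on flat surfaces. By doubling, Corollary~\ref{CorLap} therefore applies to the Dirichlet and Neumann problems outside any polygon whose double satisfies (G1), whether or not some vertices are collinear.

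\begin{rmk}[Dirac--Coulomb operators]
The squared massless Dirac operator with a compactly supported electromagnetic potential and finitely many real Coulomb charges has the form $P(\sigma)$. At each charge, $\beta_\pm$ is imaginary and scalar, so $D=0$. For charges of modulus less than $\frac{\sqrt3}2$, the normal operator is invertible at weight $1$ by \cite[\S5.3]{Hintz}. Theorem~\ref{ThmG} thus gives the lossless bound for any configuration of such charges.
\end{rmk}

\appendix
\section{Examples with sharp loss}
\label{SLoss}

Consider $P_h=h^2\Delta-1+hx^{-1}q_0$ on $\R^3$, with $x=|\bx|$, constant $q_0$, and the boundary condition $(1,0)$. Then $\beta_\pm=\pm\frac i2q_0$. A radial function $u=x^{-1}v(x/h)$ solves $P_hu=0$ if and only if $v''+v=r^{-1}q_0v$. We take $E$ in Theorem~\ref{ThmP} to be microsupported in $\xi<\frac12$.

\subsection*{The power $h^{-D}$ is attained}
This example is a variant of the one in \cite[Appendix~A]{Hintz}. Let $q_0=2i\mu$, where $\mu>0$ is not an integer. Then $\alpha_\mp=\pm\mu$ and $D=2\mu$. On spherical harmonics of degree $k$, the solution allowed by the boundary condition is the regular Coulomb wave
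\[
 v=r^{k+1}e^{ir}\,{}_1F_1(k+1-\mu;2k+2;-2ir)\sim\frac{c_-\,e^{-ir}r^{-\mu}}{\Gamma(k+1-\mu)}+\frac{c_+\,e^{ir}r^{\mu}}{\Gamma(k+1+\mu)},\qquad c_\pm\neq0,
\]
where each term is the beginning of a symbolic expansion. The incoming coefficient never vanishes, so $N(P)$ is injective. For $k=0$, we have $\|Eu\|\lesssim h^\mu$, while $\|u\|_{L^2(x_0\leq x\leq2x_0)}\gtrsim h^{-\mu}$. So $h^{-D}$ cannot be replaced by $o(h^{-D})$ in \eqref{EqMain}.

\subsection*{A logarithmic loss for systems}
Let $q_0=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$. Then $N(P)$ is triangular with diagonal entries $\Delta-1$, so it is invertible. The choice $G_\pm=\operatorname{diag}(1,\eps^{-2})$ gives a threshold pair with $D=\eps$, for every $\eps>0$. Consider the solution with components $v_2=\sin r$ and
\[
 v_1=\int_0^r\sin(r-s)\,\frac{\sin s}{s}\,\dd s-\frac i2\log\Bigl(\frac1h\Bigr)\sin r.
\]
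For $r\geq1$, the integral equals $-\frac12\log r\cos r+O(1)$. Hence, for $x=hr$ comparable to $1$,
\[
 v_1=-\tfrac12\log(1/h)\,e^{ix/h}+O(1).
\]
Thus $\|Eu\|=O(1)$, while $\|u\|_{L^2(x_0\leq x\leq2x_0)}\gtrsim\log(1/h)$. The estimate \eqref{EqMain} therefore fails at the infimum $D=0$, which is not attained by any threshold pair.

\end{document}
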